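\documentclass{article}

\usepackage{hyperref}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\crl}{cr}

\begin{document}

\title{Cheaper by the dozen: critical levels in the loop space of a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hingston and Rademacher asked whether a multiple of an infinite order homology class in the free loop space of a Riemannian sphere can have a lower critical level than the class itself. We show that it can. This happens on the $2$-sphere, and on every sphere of higher dimension, for every multiplier $m \geq 2$, and for metrics arbitrarily close to the round one. The same examples show that critical levels can depend on the characteristic of the coefficient field, with any prescribed finite set of exceptional primes. The metrics are obtained by breaking the symmetry of an explicit integrable metric just after a resonance.
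\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper concerns the oldest method of finding closed geodesics, and how its outcome depends on coefficients. Let $\Lambda$ be the free loop space of the sphere $S^n$, and let $g$ be a Riemannian metric on $S^n$. The \emph{critical level} $\crl_g(X)$ of a class $X \in H_*(\Lambda)$ is the infimum of those $a$ for which $X$ is represented by a cycle of loops of energy less than $a^2$. When positive, it is the length of a closed geodesic.

Multiplying a cycle by an integer $m$ does not change its support, so $\crl_g(mX) \leq \crl_g(X)$. For a torsion class the inequality can be strict for a trivial reason: $mX$ may be zero. Hingston and Rademacher asked whether it can be strict for a class of infinite order \cite[remark 3.4]{HR}. The question also appears in the problem list of Burns and Matveev \cite[question 3.2.1]{BM}.

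The evidence in dimension two has pointed towards a negative answer. Chambers and Liokumovich proved that $\crl_g(mX) = \crl_g(X)$ for every metric on $S^2$, when $X$ generates $H_1(\Lambda;\Z)$ and $m$ is odd \cite{CL2}; see also the discussion in \cite{CL1}. On the other hand, Kawamoto and Shelukhin found coefficient dependence for the analogous spectral invariants of Hamiltonian diffeomorphisms \cite{KS}. We know of no published example among Riemannian metrics on spheres.

Our main result answers the question affirmatively in every dimension, including dimension two.

\begin{thm}
\label{thm:main}
Let $n \geq 2$ and $m \geq 2$. Every $C^\infty$ neighbourhood of the round metric on $S^n$ contains a metric $g$ for which there is a class $X \in H_*(\Lambda;\Z)$ of infinite order with
\[
0 < \crl_g(mX) < \crl_g(X).
\]
\end{thm}

Thus no curvature pinching condition rules the phenomenon out. Nor does genericity, since the conclusion survives any $C^0$-small change of metric.

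We do not address the particular class studied in \cite{CL2}. On $S^2$ our classes occur in every even degree from $6$ upwards. Higher degrees allow metrics closer to round.

\subsection{What this paper does}

The starting point is an elementary difference between prime and iterated geodesics. Rotating the parameter of loops gives a circle action on $\Lambda$. A non-degenerate closed geodesic of index $i$ then contributes two local homology classes, when its negative bundle is orientable. One, in degree $i$, is a negative disc. The other, in degree $i+1$, is the whole negative disc bundle over the orbit. If the geodesic is prime, sweeping the first class around the circle gives the second. If it is an $N$-fold iterate, the sweep gives $N$ times the second.

We arrange for both things to happen in one narrow window of lengths. We flatten the round sphere along an explicit family of metrics, until the $N$-fold equator becomes degenerate. At that moment it sheds a family of slightly shorter \emph{prime} geodesics, which takes over its local homology. Every orbit in the new family represents $N$ times the class formerly carried by the iterated equator. We then lengthen all members of the family but one. The survivor carries $N$ times the class, but cannot carry the class itself.

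This local picture must be tied to the homology of the whole loop space, which we do by comparison with the round metric. The comparison uses only inclusions of sublevel sets and intersection numbers. In particular, we never need to find the closed geodesics of the final metric.

The result is a class $\Theta_N$ whose multiples have the lower critical level exactly when the multiplier is divisible by $N$. A precise statement, for arbitrary coefficients, is theorem \ref{thm:precise}. Besides theorem \ref{thm:main}, it gives the following.

\begin{thm}[Dependence on the characteristic]
\label{thm:fields}
Let $n \geq 2$, and let $P$ be a nonempty finite set of primes. Every $C^\infty$ neighbourhood of the round metric on $S^n$ contains a metric $g$ for which there are a class $\Theta \in H_*(\Lambda;\Z)$ and a number $\ell>0$ as follows. For every field $\mathbb{F}$, the image $\Theta_\mathbb{F}$ of $\Theta$ in $H_*(\Lambda;\mathbb{F})$ is nonzero, and
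\[
\crl_g(\Theta_\mathbb{F}) = \ell \quad \text{if } \operatorname{char} \mathbb{F} \notin P,
\qquad
\crl_g(\Theta_\mathbb{F}) > \ell \quad \text{if } \operatorname{char} \mathbb{F} \in P.
\]
\end{thm}

Several ingredients are well known. Our metrics are deformations along a Killing field, as in Cheeger \cite{Ch}, with the sign of the parameter reversed. Their geodesic flows are compositions of the round flow with a rotation, as in Katok's Finsler examples \cite{Ka, Zi2}. The appearance of the multiplicity when an orbit is swept out is a standard feature of the circle action on loop spaces.

\subsection{Structure of this paper}

Section \ref{sec:levels} collects the Morse theory we need. We recall the standard facts (section \ref{sec:background}), prove two lemmas about critical manifolds (section \ref{sec:two_lemmas}), and define the classes $\Theta_N$ (section \ref{sec:round}).

Section \ref{sec:flattened} studies the flattened spheres. We list their closed geodesics (section \ref{sec:geodesics}), examine the resonance (section \ref{sec:resonance}), and compute the homology of a window of lengths around it (section \ref{sec:window}).

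In section \ref{sec:breaking} we break the symmetry (section \ref{sec:perturbation}), bound critical levels from above and below (sections \ref{sec:upper}--\ref{sec:lower}), and deduce the theorems (section \ref{sec:conclusion}).

\section{Critical levels}
\label{sec:levels}

\subsection{Previous work and background}
\label{sec:background}

Throughout, $n \geq 2$ and $\Lambda = W^{1,2}(\R/\Z, S^n)$. The circle $S^1 = \R/\Z$ acts on $\Lambda$ by shifting the parameter, and $\bar{c}$ denotes the reverse of a loop $c$. Homology has integer coefficients unless an abelian group $G$ is indicated.

For a metric $g$ we write
\[
E_g(c) = \int_0^1 |\dot{c}|_g^2 \, dt, \qquad F_g = \sqrt{E_g}, \qquad \Lambda_g^a = \{ F_g < a \}.
\]
The positive critical values of $F_g$ are the lengths of closed geodesics. The sets $\Lambda_g^a$ are open and $S^1$-invariant. If $h \leq g$ then $\Lambda_g^a \subset \Lambda_h^a$.

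\begin{defn}
The \emph{critical level} of $X \in H_*(\Lambda;G)$ is
\[
\crl_g(X) = \inf \left\{ a > 0 \; : \; X \text{ lies in the image of } H_*(\Lambda_g^a;G) \To H_*(\Lambda;G) \right\}.
\]
\end{defn}

If $\lambda^{-2} g \leq h \leq \lambda^2 g$ then $\lambda^{-1} \crl_g \leq \crl_h \leq \lambda \crl_g$. So critical levels are $C^0$-continuous in the metric.

We use the following standard facts; see \cite[chapter 2]{Kl} and \cite{Wa}. Let $0 < a < b$.
\begin{enumerate}
\item[(M1)]
If $F_g$ has no critical value in $[a,b]$, then $\Lambda_g^a \subset \Lambda_g^b$ is a homotopy equivalence.
\item[(M2)]
Suppose $\ell \in (a,b)$ is the only critical value in $[a,b]$, and the critical points at level $\ell$ form a non-degenerate closed manifold $K$ of index $i$. Then a neighbourhood of $K$ is $S^1$-equivariantly identified with a neighbourhood of the zero section in a bundle $\N^- \oplus \N^+$ over $K$, where $\N^-$ has rank $i$, in such a way that
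\[
E_g(c,u,v) = \ell^2 - |u|^2 + |v|^2.
\]
The homology of $(\Lambda_g^b, \Lambda_g^a)$ is that of a small disc bundle of $\N^-$ relative to its boundary. If $\N^-$ is oriented, or $G = \Z/2$, the Thom isomorphism therefore gives
\begin{equation}
\label{eq:thom}
H_j(\Lambda_g^b, \Lambda_g^a; G) \cong H_{j-i}(K;G).
\end{equation}
\item[(M3)]
The kernel of the Hessian of $E_g$ at a closed geodesic is the space of periodic Jacobi fields. It is isomorphic to the space of vectors fixed by the differential of the time-one geodesic flow.
\end{enumerate}

We use (M1), often without comment, to move the ends of a pair $(\Lambda_g^b, \Lambda_g^a)$ through regular values. In the situation of (M2), we write $D_c$ for the \emph{negative disc} at $c \in K$, the fibre of the small disc bundle. Under \eqref{eq:thom} its class $[D_c]$ corresponds to the class of the point $c$.

\subsection{Two lemmas on critical manifolds}
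\label{sec:two_lemmas}

For a pair $(A,B)$ of $S^1$-spaces, define the \emph{sweep} $\Delta : H_j(A,B) \To H_{j+1}(A,B)$ by pushing $[S^1] \times x$ forward along the action. It commutes with the maps induced by equivariant inclusions.

\begin{lem}
\label{lem:sweep}
In the situation of (M2), suppose $\N^-$ is oriented. Let $c \in K$ be the $k$-fold iterate of a prime closed geodesic, with orbit $O = S^1 \cdot c$. Under \eqref{eq:thom}, the class $\Delta [D_c]$ corresponds to $\pm k [O] \in H_1(K)$.
\end{lem}

\begin{proof}
The stabiliser of $c$ has order $k$. Hence the action gives a $k$-fold covering from $S^1 \times D_c$ to the negative disc bundle over $O$.
\end{proof}

The second lemma says that if a larger metric lengthens some of the geodesics in $K$, then short cycles for that metric cannot use them.

\begin{lem}
\label{lem:localise}
Suppose the metric $h$ is in the situation of (M2), with $\N^-$ oriented. Let $g \geq h$ be another metric, and let $V \subset K$ be an open set such that $F_g > \ell$ on $K \setminus V$. Then for all sufficiently small $\varepsilon > 0$ and all $G$, the image of the composition
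\[
H_j(\Lambda_g^{\ell+\varepsilon};G) \To H_j(\Lambda_h^{\ell+\varepsilon}, \Lambda_h^a;G) \cong H_{j-i}(K;G)
\]
is contained in the image of $H_{j-i}(V;G)$.
\end{lem}

\begin{proof}
Write $A = \Lambda_h^{\ell+\varepsilon}$ and $Y = \Lambda_g^{\ell+\varepsilon}$, so that $Y$ is an open subset of $A$. In the coordinates of (M2), let
\[
W = \left\{ (c,0,v) \; : \; c \in K, \ \ell^2 + |v|^2 < (\ell+\varepsilon)^2 \right\}.
\]
For small $\varepsilon$ this is a cooriented submanifold of $A$ of codimension $i$, closed as a subset of $A$, and disjoint from $\Lambda_h^a$. The projection $\pi : W \To K$ is a homotopy equivalence.

The negative disc bundle meets $W$ transversely, precisely along $K$. So the isomorphism \eqref{eq:thom} is the composition
\[
H_j(A, \Lambda_h^a;G) \To H_j(A, A \setminus W;G) \cong H_{j-i}(W;G) \stackrel{\pi_*}{\To} H_{j-i}(K;G),
\]
in which the middle map is the Thom isomorphism of $W$. That isomorphism is natural under restriction to open subsets of $A$. Hence a class in $H_j(Y;G)$ is sent into the image of $H_{j-i}(W \cap Y;G)$.

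As $K \setminus V$ is compact and $F_g$ is continuous, there is $\varepsilon_0 > 0$ such that $F_g > \ell + \varepsilon_0$ on a neighbourhood of $K \setminus V$ in $\Lambda$. For small $\varepsilon < \varepsilon_0$, this neighbourhood contains $\pi^{-1}(K \setminus V)$. Then $\pi(W \cap Y) \subset V$, as required.
\end{proof}

\subsection{The round sphere}
\label{sec:round}

Let $g_0$ be the round metric of radius $1$, and write $\Lambda_0^a$ for its sublevel sets. We need the following result of Ziller \cite{Zi1}; see also \cite[section 13]{GH}.

\begin{thm}
\label{thm:Ziller}
For each $q \geq 1$, the closed geodesics of $g_0$ of length $2\pi q$ form a non-degenerate critical manifold $K_q$, diffeomorphic to the unit tangent bundle of $S^n$. It has index $(2q-1)(n-1)$ and orientable negative bundle. For each regular value $b > 0$, the map $H_*(\Lambda_0^b) \To H_*(\Lambda)$ is split injective.
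\end{thm}

By the universal coefficient theorem, the last map is injective with any coefficients.

For the rest of the paper we fix an integer $N \geq 2$, and set
\[
d = (2N-1)(n-1) + (2n-1) = (2N+1)(n-1) + 1.
\]
This is the index of $K_N$ plus its dimension. On the $2$-sphere, $d = 2N+2$.

Let $2\pi N < b < 2\pi(N+1)$. The constant loops and the manifolds $K_q$ with $q<N$ contribute homology only in degrees at most $d-2$. Since $K_N$ is closed, connected and orientable, we obtain
\begin{equation}
\label{eq:top}
H_d(\Lambda_0^b;G) \cong H_{2n-1}(K_N;G) \cong G.
\end{equation}

\begin{defn}
The class $\Theta_N \in H_d(\Lambda)$ is the image of $1 \in \Z \cong H_d(\Lambda_0^b)$. For $x \in G$, the class $x\Theta_N \in H_d(\Lambda;G)$ is the image of $x \in G \cong H_d(\Lambda_0^b;G)$.
\end{defn}

By injectivity, $x \Theta_N \neq 0$ whenever $x \neq 0$. In particular, $\Theta_N$ has infinite order.

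\section{Flattened spheres}
\label{sec:flattened}

\subsection{The metrics and their closed geodesics}
\label{sec:geodesics}

Regard $S^n$ as the unit sphere in $\R^2 \oplus \R^{n-1}$. Let $R_\theta$ be rotation of the first summand through the angle $\theta$, and let $\xi$ be the vector field generating these rotations. Thus $|\xi| \leq 1$, where unadorned norms are those of $g_0$. The \emph{equator} $\gamma$ is the great circle in $\R^2$, traversed once at constant speed, and $\gamma^k$ is its $k$-fold iterate.

\begin{defn}
For $0 \leq \kappa < 1$, let
\[
g_\kappa = g_0 + \frac{\kappa}{1 - \kappa |\xi|^2} \; \xi^\flat \otimes \xi^\flat.
\]
\end{defn}

On $S^2$, in polar coordinates, this is $d\theta^2 + \frac{\sin^2 \theta}{1 - \kappa \sin^2 \theta} \, d\varphi^2$. In general, the metric $g_\kappa$ agrees with $g_0$ orthogonally to $\xi$, and multiplies it by $(1-\kappa|\xi|^2)^{-1}$ in the direction of $\xi$. Hence for $\kappa \leq \kappa'$,
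\begin{equation}
\label{eq:compare}
g_\kappa \leq g_{\kappa'} \leq \frac{1-\kappa}{1-\kappa'} \; g_\kappa.
\end{equation}

The dual metric is simpler. For a nonzero covector $p$ at $x \in S^n$, write $s = |p|$ and $J = p(\xi)$. Then
\[
|p|^2_{g_\kappa} = s^2 - \kappa J^2.
\]
Let $v$ be the round unit vector dual to $p/s$. The Hamiltonian flow $\psi_\tau$ of $s$ sends $(x,v)$ to $(x \cos \tau + v \sin \tau, \, -x \sin \tau + v \cos \tau)$, and the Hamiltonian flow of $J$ is $R_\theta$. These flows are $2\pi$-periodic, commute, and preserve $s$ and $J$. The geodesic flow of $g_\kappa$ is therefore
\begin{equation}
\label{eq:flow}
\Phi_t = \psi_{st} \circ R_{-\kappa J t}.
\end{equation}
We have $|J| \leq s$, with equality precisely when $x$ and $v$ both lie in $\R^2$. The corresponding geodesics run along the equator.

\begin{lem}
\label{lem:geodesics}
Let $0 < \kappa < 1$. The closed geodesics of $g_\kappa$, parametrised by $\R/\Z$, are as follows.
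\begin{enumerate}
\item
For each $k \geq 1$, the shifts of $\gamma^k$ and $\bar{\gamma}^k$. They have $s = 2\pi k/(1-\kappa)$ and length $2\pi k/\sqrt{1-\kappa}$.
\item
For each pair of integers $(q,j)$ with $q \geq 1$ and $|j| < \kappa q$, all geodesics with $s = 2\pi q$ and $\kappa J = 2\pi j$. They have length $2\pi \sqrt{q^2 - j^2/\kappa}$. We say they have \emph{type} $(q,j)$.
\end{enumerate}
\end{lem}

\begin{proof}
We look for fixed points of $\Phi_1$. The length of the corresponding loop is $\sqrt{s^2 - \kappa J^2}$.

If $|J| = s$, then $\Phi_1$ acts as $R_{\pm (1-\kappa) s}$, which gives (1).

If $|J| < s$, then the $\R^{n-1}$ components of $x$ and $v$ are not both zero. The rotation does not affect these components, and $\psi_s$ fixes them only if $s \in 2\pi\Z$. Given this, the point is fixed by $\Phi_1$ exactly when it is fixed by $R_{-\kappa J}$. That happens when $\kappa J \in 2\pi \Z$, or when the $\R^2$ components of $x$ and $v$ vanish, in which case $J=0$ anyway. This gives (2).
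\end{proof}

The $r$-fold iterate of a geodesic of type $(q,j)$ has type $(rq,rj)$. So geodesics of type $(q, \pm 1)$ are prime.

\subsection{A resonance}
\label{sec:resonance}

We now concentrate on parameters near
\[
\kappa_* = \frac{1}{N+1}.
\]
At $\kappa = \kappa_*$, the loop $\gamma^N$ has length $L = 2\pi\sqrt{N(N+1)}$, which lies strictly between $2\pi N$ and $2\pi(N+1)$.

For $\kappa > \kappa_*$, let $Q_\pm$ be the set of geodesics of type $(N+1, \pm 1)$, and let $Q = Q_+ \cup Q_-$. Reversal of loops exchanges $Q_+$ and $Q_-$.

\begin{lem}
\label{lem:window_geodesics}
For $\kappa$ sufficiently close to $\kappa_*$, the closed geodesics of $g_\kappa$ with length in the open interval $(2\pi N, 2\pi(N+1))$ are the shifts of $\gamma^N$ and $\bar{\gamma}^N$ and, if $\kappa > \kappa_*$, the elements of $Q$. Their lengths tend to $L$ as $\kappa \to \kappa_*$. The elements of $Q$ are strictly shorter than $\gamma^N$.
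\end{lem}

\begin{proof}
We go through the list in lemma \ref{lem:geodesics}.

For $k \geq N+1$ the loop $\gamma^k$ is too long. For $k \leq N-1$ it is too short, since $(N-1)^2 < N^2(1-\kappa_*)$.

A geodesic of type $(q,j)$ has length greater than $2\pi q \sqrt{1-\kappa}$. Since $(N+2)^2 (1-\kappa_*) > (N+1)^2$, those with $q \geq N+2$ are too long. If $q \leq N$ then $\kappa q < 1$, so $j=0$ and the length is $2\pi q \leq 2\pi N$. If $q = N+1$, then either $j=0$ and the length is $2\pi(N+1)$, or $\kappa > \kappa_*$ and $j = \pm 1$.

The elements of $Q$ have length $2\pi \sqrt{(N+1)^2 - 1/\kappa}$, which tends to $L$. Finally, the Cauchy--Schwarz inequality gives
\[
(N+1)^2 \leq \frac{1}{\kappa} + \frac{N^2}{1-\kappa},
\]
with equality only at $\kappa = \kappa_*$. This proves the last assertion.
\end{proof}

Next we describe these critical sets.

\begin{lem}
\label{lem:equator}
For $\kappa \neq \kappa_*$ sufficiently close to $\kappa_*$, the orbits of $\gamma^N$ and $\bar{\gamma}^N$ are non-degenerate critical circles with trivial negative bundles. Their index is $d-1$ if $\kappa < \kappa_*$, and at least $d+1$ if $\kappa > \kappa_*$.
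\end{lem}

\begin{proof}
The standard basis of $\R^{n-1}$ gives an orthonormal normal frame along the equator. It is parallel, because each coordinate $2$-sphere containing the equator is the fixed set of a group of isometries, hence totally geodesic.

By \eqref{eq:flow}, the $\R^{n-1}$ component of any geodesic is a linear combination of $\cos st$ and $\sin st$. So in this frame the normal Jacobi equation along $\gamma^N$ is $\ddot{y} + s^2 y = 0$, with $s = 2\pi N/(1-\kappa)$. The normal part of the Hessian is thus a positive multiple of $\int_0^1 ( |\dot{y}|^2 - s^2 |y|^2 ) \, dt$. The tangential part is non-negative, and its kernel is tangent to the orbit.

Expanding in Fourier series, we see that the orbit is non-degenerate when $N/(1-\kappa)$ is not an integer, with index
\[
(n-1) \left( 2 \left\lfloor \frac{N}{1-\kappa} \right\rfloor + 1 \right).
\]
The floor is $N$ just below $\kappa_*$, and $N+1$ just above. This gives the indices $d-1$ and $d-1+2(n-1)$.

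The isometries $R_\theta$ act freely and transitively on each orbit, and so trivialise its negative bundle.
\end{proof}

\begin{lem}
\label{lem:Q}
For $\kappa > \kappa_*$, the sets $Q_+$ and $Q_-$ are connected, closed, non-degenerate critical manifolds of the same index.
\end{lem}

\begin{proof}
Let $X_s$ and $X_J$ be the Hamiltonian vector fields of $s$ and $J$. In terms of $(x,v)$, the first is $(v,-x)$, and the second rotates the $\R^2$ components of $x$ and $v$. If $X_J = 0$ then $J=0$. If $X_J$ is a nonzero multiple of $X_s$, then $x$ and $v$ lie in $\R^2$, so $|J| = s$. Hence $X_s$ and $X_J$ are independent wherever $0 < |J| < s$, and so are $ds$ and $dJ$.

We identify a geodesic with its initial covector. Then $Q_\pm$ is a compact regular level set of $(s,J)$. The map $\psi_{2\pi(N+1)} \circ R_{\mp 2\pi}$ is the identity, so differentiating \eqref{eq:flow} at a point of $Q_\pm$ gives
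\[
d\Phi_1 = \mathrm{id} + X_s \otimes ds - \kappa \, X_J \otimes dJ.
\]
The fixed vectors are those in $\ker ds \cap \ker dJ$, which is the tangent space of $Q_\pm$. By (M3), $Q_\pm$ is non-degenerate.

Now $Q_+$ is diffeomorphic to a level set $\{J = \nu\}$, with $0 < \nu < 1$, in the unit cotangent bundle $\{s=1\}$. By the first paragraph, the only positive critical value of $J$ on this bundle is $1$, and it is attained on a single circle $C$. Each component of $\{J \geq \nu\}$ contains a local maximum, and so meets $C$. Thus $\{J \geq \nu\}$ is connected. It remains connected on removing $C$, which has codimension $2n-2 \geq 2$. What remains is diffeomorphic to $\{J = \nu\} \times [\nu,1)$. So $Q_+$ is connected.

Reversal preserves energy and exchanges $Q_+$ with $Q_-$, which gives the remaining assertions.
\end{proof}

\subsection{Homology of a window}
\label{sec:window}

Fix numbers $a$ and $b$ with
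\[
2\pi N < a < L < b < 2\pi(N+1).
\]
Choose $\kappa_- < \kappa_* < \kappa_+$, and set $\lambda = \sqrt{(1-\kappa_-)/(1-\kappa_+)}$. We take $\kappa_\pm$ so close to $\kappa_*$ that the three lemmas above apply, that $\lambda b < 2\pi(N+1)$, and that the geodesics of lemma \ref{lem:window_geodesics} have lengths in $(\lambda a, b)$ for both parameters.

Write $g_\pm$ for $g_{\kappa_\pm}$, and $E_\pm$, $F_\pm$, $\Lambda_\pm^r$ for the associated functionals and sublevel sets. From now on $Q$ refers to $g_+$, and $\ell$ denotes the common length of its elements. We fix a geodesic $\delta \in Q_+$, so that $\bar{\delta} \in Q_-$, and put
\[
M_j = H_j(\Lambda_+^b, \Lambda_+^a).
\]

We compute these groups in two ways: before the resonance, and after it.

\begin{prop}
\label{prop:before}
We have $M_{d-1} \cong M_d \cong \Z^2$, and $M_j = 0$ for all other $j$. Moreover $\Delta(M_{d-1}) = N M_d$.
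\end{prop}

\begin{proof}
For $g_-$, the critical set in the window consists of two circles of $N$-fold iterates, of index $d-1$ and with trivial negative bundles. So the corresponding statements for $(\Lambda_-^b, \Lambda_-^a)$ follow from (M2) and lemma \ref{lem:sweep}.

Let $r$ be $a$ or $b$. By \eqref{eq:compare},
\[
\Lambda_+^r \subset \Lambda_-^r \subset \Lambda_+^{\lambda r} \subset \Lambda_-^{\lambda r}.
\]
Neither metric has a critical value in $[r, \lambda r]$. By (M1), the composition of any two consecutive inclusions is a homotopy equivalence, so all three induce isomorphisms on homology. By the five lemma, so does the inclusion $(\Lambda_+^b, \Lambda_+^a) \subset (\Lambda_-^b, \Lambda_-^a)$. Being equivariant, it commutes with $\Delta$.
\end{proof}

\begin{prop}
\label{prop:after}
The manifold $Q$ has index $d-1$ and orientable negative bundle. The classes $\Delta[D_\delta]$ and $\Delta[D_{\bar{\delta}}]$ generate the subgroup $N M_d$ of $M_d$.
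\end{prop}

\begin{proof}
Choose $b'$ strictly between $\ell$ and the $g_+$-length of $\gamma^N$. By lemma \ref{lem:equator}, the pair $(\Lambda_+^b, \Lambda_+^{b'})$ has no homology in degrees $j \leq d$. Hence
\[
H_j(\Lambda_+^{b'}, \Lambda_+^a;G) \To H_j(\Lambda_+^b, \Lambda_+^a;G)
\]
is an isomorphism for $j \leq d-1$.

First take $G = \Z/2$. On the left, the lowest degree with nonzero homology is the index of $Q$. On the right it is $d-1$, by proposition \ref{prop:before}. So the index of $Q$ is $d-1$.

Now take $G = \Z$ and $j = d-1$. Each of the two components of $Q$ contributes a summand generated by a negative disc. This summand is $\Z$ if the negative bundle is orientable over that component, and $\Z/2$ if not. As $M_{d-1} \cong \Z^2$, the bundle is orientable, and $[D_\delta], [D_{\bar{\delta}}]$ form a basis of $M_{d-1}$. The last assertion follows from proposition \ref{prop:before}.
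\end{proof}

It remains to connect the window with $\Theta_N$. Since $g_+ \geq g_0$, we have inclusions
\[
\Lambda_+^a \subset \Lambda_+^b \subset \Lambda_0^b,
\]
and the $d$th homology of the last space is given by \eqref{eq:top}.

\begin{prop}
\label{prop:global}
\
\begin{enumerate}
\item
The map $H_d(\Lambda_+^b) \To H_d(\Lambda_0^b) \cong \Z$ is surjective.
\item
For every $G$, the map $H_d(\Lambda_+^a;G) \To H_d(\Lambda_0^b;G) \cong G$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
The $g_+$-length of $\gamma^N$ is $2\pi N/\sqrt{1-\kappa_+}$, which is less than $b$. So for small $\varepsilon>0$, \eqref{eq:compare} gives $\Lambda_0^{2\pi N + \varepsilon} \subset \Lambda_+^b$. As $\Lambda_0^{2\pi N+\varepsilon} \subset \Lambda_0^b$ is a homotopy equivalence, (1) follows.

For (2), apply lemma \ref{lem:localise} to the metrics $g_0 \leq g_+$, the critical manifold $K_N$, and the open set $V = K_N \setminus \{\gamma^N\}$. This is allowed because $F_+(\gamma^N) > 2\pi N$. The manifold $V$ is connected and non-compact, so $H_{2n-1}(V;G) = 0$. Hence for small $\varepsilon$ the map
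\[
H_d(\Lambda_+^{2\pi N + \varepsilon};G) \To H_d(\Lambda_0^b;G) \cong H_{2n-1}(K_N;G)
\]
is zero. By lemma \ref{lem:window_geodesics}, $F_+$ has no critical value in $(2\pi N, a]$. So $\Lambda_+^{2\pi N + \varepsilon} \subset \Lambda_+^a$ is a homotopy equivalence, and (2) follows.
\end{proof}

\section{Breaking the symmetry}
\label{sec:breaking}

\subsection{The perturbed metric}
\label{sec:perturbation}

Choose a smooth function $f \geq 0$ on $S^n$ whose zero set is exactly the image of $\delta$. For $t>0$, let
\[
g = (1 + tf) \, g_+.
\]
We will take $t$ small. Note that $g \geq g_+ \geq g_0$.

Let $O \subset Q$ be the union of the two circles $S^1 \cdot \delta$ and $S^1 \cdot \bar{\delta}$.

\begin{lem}
\label{lem:survivor}
We have $F_g = \ell$ on $O$, and $F_g > \ell$ on $Q \setminus O$.
\end{lem}

\begin{proof}
For $c \in Q$ we have $F_g(c) \geq \ell$, with equality precisely when the image of $c$ lies in that of $\delta$. In that case the two geodesics share an arc. Both are prime, so $c$ is a shift of $\delta$ or of $\bar{\delta}$.
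\end{proof}

\subsection{The multiple is cheap}
\label{sec:upper}

\begin{prop}
\label{prop:upper}
For all sufficiently small $t > 0$, the class $N\Theta_N$ is represented by a cycle on which $F_g \leq \ell$.
\end{prop}

\begin{proof}
Fix a small radius for the negative discs of $g_+$ at $\delta$ and $\bar{\delta}$. Choose $a' \in (a,\ell)$ such that their boundaries lie in $\Lambda_+^{a'}$, and let
\[
Y = \Lambda_+^{a'} \cup (S^1 \cdot D_\delta) \cup (S^1 \cdot D_{\bar{\delta}}) \subset \Lambda_+^b.
\]
We identify $M_d$ with $H_d(\Lambda_+^b, \Lambda_+^{a'})$.

By proposition \ref{prop:global}(1), some class $z \in H_d(\Lambda_+^b)$ maps to $\Theta_N$. The image of $Nz$ in $M_d$ lies in $NM_d$. By proposition \ref{prop:after}, this subgroup is generated by $\Delta[D_\delta]$ and $\Delta[D_{\bar{\delta}}]$, both of which come from $H_d(Y, \Lambda_+^{a'})$. Hence $Nz$ maps to zero in $H_d(\Lambda_+^b, Y)$, and so comes from $H_d(Y)$.

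It remains to check that $F_g \leq \ell$ on $Y$. On $\Lambda_+^{a'}$ we have $F_g < a' \sqrt{1 + t \max f}$, which is less than $\ell$ for small $t$.

Let $c_u$ be the loop in $D_\delta$ with coordinate $u$, so that $E_+(c_u) = \ell^2 - |u|^2$. The $W^{1,2}$ distance controls the uniform distance, so the uniform distance from $c_u$ to $\delta$ is at most a constant times $|u|$. Since $f$ is smooth and non-negative, both $f$ and $df$ vanish along $\delta$. Thus $f \leq B|u|^2$ along $c_u$, for a constant $B$ independent of $u$ and $t$. Therefore
\[
E_g(c_u) \leq \left( 1 + tB|u|^2 \right) \left( \ell^2 - |u|^2 \right) \leq \ell^2
\]
once $tB\ell^2 \leq 1$. The same applies to $D_{\bar{\delta}}$. As $F_g$ is $S^1$-invariant, we are done.
\end{proof}

\subsection{The class itself is not}
\label{sec:lower}

\begin{prop}
\label{prop:lower}
Let $t>0$, let $G$ be an abelian group, and let $x \in G$.
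\begin{enumerate}
\item
If $x \neq 0$, then $\crl_g(x\Theta_N) \geq \ell$.
\item
If $x \notin NG$, then $\crl_g(x\Theta_N) > \ell$.
\end{enumerate}
\end{prop}

Both parts use the following observation. Suppose $r \leq b$, and $z \in H_d(\Lambda_g^r;G)$ maps to $x \Theta_N$. We have $\Lambda_g^r \subset \Lambda_+^r \subset \Lambda_0^b$, and $H_d(\Lambda_0^b;G)$ injects into $H_d(\Lambda;G)$. So the image of $z$ in $H_d(\Lambda_0^b;G) \cong G$ is exactly $x$.

\begin{proof}
For (1), suppose $x\Theta_N$ comes from $\Lambda_g^r$ with $a < r < \ell$. The inclusion $\Lambda_+^a \subset \Lambda_+^r$ is a homotopy equivalence, so $x = 0$ by proposition \ref{prop:global}(2).

For (2), let $V$ be an open tubular neighbourhood of $O$ in $Q$. By lemma \ref{lem:survivor} and proposition \ref{prop:after}, we may apply lemma \ref{lem:localise} to the metrics $g_+ \leq g$, the critical manifold $Q$, and the set $V$. Fix $\varepsilon > 0$ as in that lemma, with $\ell + \varepsilon$ less than the $g_+$-length of $\gamma^N$.

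Suppose $z \in H_d(\Lambda_g^{\ell+\varepsilon};G)$ maps to $x\Theta_N$. We show that $x \in NG$. Put $G' = G/NG$, and let $z'$ be the image of $z$ in $H_d(\Lambda_+^{\ell+\varepsilon};G')$.

By lemma \ref{lem:localise}, the image of $z'$ in
\[
H_d(\Lambda_+^{\ell+\varepsilon}, \Lambda_+^a;G') \cong H_1(Q;G')
\]
comes from $H_1(V;G') \cong H_1(O) \otimes G'$. Since $\delta$ is prime, lemma \ref{lem:sweep} shows that the two generators of $H_1(O)$ correspond, up to sign, to $\Delta[D_\delta]$ and $\Delta[D_{\bar{\delta}}]$. By proposition \ref{prop:after}, these classes become divisible by $N$ in $M_d$. As $NG' = 0$, it follows that $z'$ maps to zero in $H_d(\Lambda_+^b, \Lambda_+^a;G')$.

So the image of $z'$ in $H_d(\Lambda_+^b;G')$ comes from $H_d(\Lambda_+^a;G')$. By proposition \ref{prop:global}(2), it then maps to zero in $H_d(\Lambda_0^b;G') \cong G'$. But its image there is the residue of $x$. Hence $x \in NG$.

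Thus if $x \notin NG$, then $\crl_g(x\Theta_N) \geq \ell + \varepsilon$.
\end{proof}

\subsection{Critical levels of multiples}
\label{sec:conclusion}

We can now state the precise result.

\begin{thm}
\label{thm:precise}
Let $n \geq 2$ and $N \geq 2$. Every $C^\infty$ neighbourhood of $g_{1/(N+1)}$ contains a metric $g$ for which there is a number $\ell > 0$ as follows. For every abelian group $G$ and every nonzero $x \in G$,
\[
\crl_g(x\Theta_N) = \ell \quad \text{if } x \in NG,
\qquad
\crl_g(x\Theta_N) > \ell \quad \text{if } x \notin NG.
\]
\end{thm}

\begin{proof}
Take $g = (1+tf) g_+$ as above. Choosing first $\kappa_+$ close to $\kappa_*$, and then $t$ small, we can place $g$ in the given neighbourhood and satisfy proposition \ref{prop:upper}.

If $x = Ny$, then tensoring the cycle of that proposition with $y$ gives a cycle representing $x\Theta_N$. So $\crl_g(x\Theta_N) \leq \ell$. The lower bounds are proposition \ref{prop:lower}.
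\end{proof}

The simplest case is $n = N = 2$. There the generator $\Theta_2$ of an infinite cyclic summand of $H_6(\Lambda S^2)$ satisfies $\crl_g(2\Theta_2) < \crl_g(\Theta_2)$, for a metric $g$ close to $g_{1/3}$.

For the theorems of the introduction, note that $g_{1/(N+1)}$ converges smoothly to $g_0$ as $N \to \infty$.

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $N$ be a multiple of $m$, so large that $g_{1/(N+1)}$ lies in the interior of the given neighbourhood. Take $g$ in that neighbourhood from theorem \ref{thm:precise}, and let $X = (N/m) \Theta_N$. This class has infinite order. Since $N$ does not divide $N/m$, we have
\[
0 < \ell = \crl_g(mX) < \crl_g(X). \qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fields}]
Let $N$ be a large power of the product of the primes in $P$. Apply theorem \ref{thm:precise} with $G = \mathbb{F}$ and $x = 1$, and take $\Theta = \Theta_N$. We have $1 \in N\mathbb{F}$ exactly when the characteristic of $\mathbb{F}$ is not in $P$.
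\end{proof}

Finally, critical levels are $C^0$-continuous in the metric, so strict inequalities between them are stable.

\begin{cor}
For all $n, m \geq 2$, the metrics on $S^n$ admitting an infinite order class $X$ with $0 < \crl_g(mX) < \crl_g(X)$ form a $C^0$-open set, whose $C^\infty$ closure contains the round metric.
\qed
\end{cor}

\end{document}
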